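\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\bC{\mathbf C}\def\bH{\mathbf H}
\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\op{{\overline p}}\def\oq{{\overline q}}
\def\rc{\mathring{\mathtt c}}\def\tv{\mathtt v}
\def\sm{\setminus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title[Invariance for arbitrary filtrations]{Topological invariance of intersection homology\\ for arbitrary filtrations}
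\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersection homology; Topological invariance; Perversity; Covering dimension; General position.}
\subjclass{55N33, 55M10, 57N80}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that a CS set with a K-perversity has the same intersection homology as its intrinsic CS set. We remove the conical structure from this theorem. The coarser filtration only has to be locally trivial, and the finer one may consist of any closed sets of the right dimensions. For this we use the geometric chains of Goresky and MacPherson, with compact sets in place of polyhedra. They give the usual groups on CS sets.

More generally, we find a necessary and sufficient condition for invariance, valid on every Polish space with no local hypothesis on either filtration. When one of the two is a CS set, the condition is expressed by the homology of its links and by cohomological dimensions. For classical perversities, we also prove invariance under wild refinements with finite singular chains. Examples show that the choice of the chains matters.
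\end{abstract}

\maketitle

The classical invariance theorems for intersection homology compare two filtrations which both have a good local structure. They are pseudomanifolds in the work of Goresky and MacPherson \cite{GM1,GM2}, and CS sets in that of King \cite{King}. For perversities defined on the set of strata, Chataur, Saralegi-Aranguren and Tanr\'e \cite[Theorem~C]{CST} prove that a K-perversity $\op$ on a CS set $X$ gives an isomorphism
$H_*^{\op}(X;G)\cong H_*^{\nu_*\op}(X^*;G)$,
where $\nu\colon X\to X^*$ is the intrinsic aggregation. They also have a tame version. Their proof compares conical charts of the two filtrations. Our purpose is to show that invariance holds without such charts, and to find exactly when.

The usual chain models agree on CS sets, but on other filtered spaces a choice has to be made. We go back to \cite{GM1}, where a chain is allowable when its support meets the strata in sets of small dimension. We admit all compact supports and use covering dimension. This gives a complex $\bC_*^{\op}(X;G)$ of \emph{compact chains}, with homology $\bH_*^{\op}(X;G)$, and a tame variant. \emph{On a CS set, they compute the intersection homology and the tame intersection homology of \cite{CST}, for every perversity} (Proposition~\ref{prop:comparison}).

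\smallskip
We call a filtered space \emph{locally trivial} if, along each stratum, it is locally a product $\R^k\times F$. The factor $F$ need not be a cone, nor even locally contractible.

\begin{theorem}\label{thm:refinement}
Let $(X,\cT)$ be a locally trivial filtered space, for instance a CS set. Let $(X,\cS)$ be any refinement whose $j$-skeleton has covering dimension at most $j$, for all $j$. Let $\op$ and $\oq$ be perversities on $\cS$ and $\cT$ such that
\begin{equation}\label{eq:K}
\oq(T)\leq \op(S)\leq \oq(T)+\codim S-\codim T\qquad\text{whenever } S\subset T,
\end{equation}
the second inequality being required only for singular $T$. Then the identity induces an isomorphism
$$\bH_*^{\op}(X,\cS;G)\cong \bH_*^{\oq}(X,\cT;G).$$
The same holds for tame homology if $\op(S)\leq\codim S-2$ for each singular $S\in\cS$ contained in a regular stratum of $\cT$.
\end{theorem}

The strata of $\cS$ need not be manifolds, be locally finite or satisfy the frontier condition. The theorem of \cite{CST} is the case where $\cS$ is a CS structure and $\cT$ is the intrinsic one, see Remark~\ref{rem:CST}.

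\smallskip
Theorem~\ref{thm:refinement} comes from a criterion with no local hypothesis at all. The allowability condition depends on the filtration and on the perversity only through the function
$$w_{\op}(x)=\max(0,\codim S-\op(S)),\qquad x\in S.$$
We call \emph{weight} any function $w\colon X\to\N$ such that the sets $\{w\geq m\}$ are $F_\sigma$. Each weight defines a complex $\bC_*^w$. A closed set $A$ is \emph{$m$-negligible for $w$} if $\bH_i^w(U,U\sm A;G)=0$ for all open $U$ and all $i<m$.

\begin{theorem}\label{thm:criterion}
Let $w\leq w'$ be two weights on a Polish space $X$. The following properties are equivalent.
\begin{enumerate}[\rm (i)]
\item The map $\bH_*^{w'}(U;G)\to\bH_*^{w}(U;G)$ is an isomorphism for every open $U\subset X$.
\item For each $m$, every closed subset of $X$ contained in $\{w'\geq m\}$ is $m$-negligible for $w$.
\item For each $m$, the set $\{w'\geq m\}$ is a countable union of closed sets which are $m$-negligible for $w$.
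\end{enumerate}
\end{theorem}

Two arbitrary weights are \emph{equivalent} if (i) holds between each of them and their maximum. By the theorem, this happens if, and only if, each satisfies (ii) with respect to the other. On a CS set, we can then list all the weights equivalent to a given perversity, whether or not they come from a refinement. For a stratum $T$, let $\Lambda_b(T)$ be the reduced $\oq$-intersection homology of its link in degree $b$. In the tame case, for singular $T$, take the unreduced tame homology instead. For regular $T$, the only group is $\Lambda_{-1}(T)=G$. We write $\dim_M$ for cohomological dimension with coefficients in $M$.

\begin{theorem}\label{thm:CS}
Let $(X,\oq)$ be a perverse CS set. A weight $w$ is equivalent to $w_{\oq}$ if, and only if, the following hold for each stratum $T$ and each $b$ with $\Lambda_b(T)\neq0$.
\begin{enumerate}[\rm (a)]
\item If $b+2\leq w_{\oq}(T)$, then $w\geq b+2$ on $T$.
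\item If $b+2> w_{\oq}(T)$, then $\dim_{\Lambda_b(T)}A\leq \dim T+b+1-m$, for every $m$ and every compact set $A\subset T\cap\{w\geq m\}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:criterion} and \ref{thm:CS} include the tame case, the two weights being used with the same singular set.

\smallskip
One may ask how much survives with finite singular chains. Theorem~\ref{thm:refinement} is false for the complex of King and for that of \cite{CST}, even with smooth strata and the null perversity (Example~\ref{ex:circles}). However, King suggested that his skeleton condition could be replaced by other notions of dimension. Let $S_*^{\op}$ be the singular complex obtained with covering dimension (Definition~\ref{def:singular}). It also gives the usual groups on CS sets.

\begin{theorem}\label{thm:singular}
In Theorem~\ref{thm:refinement}, suppose moreover that $w_{\op}=\max(w_{\oq},u)$ with $u\colon X\to\N$ upper semicontinuous. This is the case if $\op=\oq$ is a Goresky--MacPherson perversity. Then the conclusions also hold for the singular complexes $S_*^{\op}$ and $S_*^{\oq}$.
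\end{theorem}

In particular, for classical perversities, all the locally trivial filtrations of a space give the same homology (Corollary~\ref{cor:invariance}). Without the semicontinuity hypothesis, the singular statement fails for every notion of dimension (Example~\ref{ex:necklaces}).

\medskip
The closest earlier results are the following.

-- Valette \cite{Val} uses the inequalities \eqref{eq:K} for refinements of PL pseudomanifolds. Saralegi-Aranguren \cite{Sar} extends the theorem of \cite{CST} to all refinements between two CS sets, and to several other (co)homologies.

-- Friedman \cite{Fr2} proves invariance under coarsenings of CS sets for torsion sensitive Deligne sheaves.

-- Quinn \cite{Qu} proves topological invariance, for classical perversities, among manifold homotopically stratified spaces. Rourke and Sanderson \cite{RS} give a proof for polyhedra by a homological general position argument.

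-- King's suggestion is verified in \cite{CST2} for the polyhedral dimension of Gajer, on CS sets.

Our method borrows several classical ideas. Negligibility is a form of the cosupport axiom of \cite{GM2}. It is also an analogue of the locally homotopy negligible sets of Toru\'nczyk \cite{To} and of the homological $Z_n$-sets of \cite{BCK}. We push a chain off countably many negligible sets, sum the homologies in the manner of Steenrod, and bound the dimension of the limit with N\"obeling's spaces. The use of joins in Lemma~\ref{lem:generic} is familiar from the general position theory of compacta, see \cite{BCK,Dr}.

\medskip
Coefficients are taken in an abelian group $G$, omitted from now on. The spaces $X$ are Polish, that is, separable and completely metrizable. We only consider perversities for which $w_{\op}$ is a weight. This is automatic if there are countably many strata, or if $\op$ depends only on the codimension.

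\tableofcontents

\section{Weighted spaces}

\begin{quote}
We fix the vocabulary and list the results of dimension theory that we need.
\end{quote}

Filtered spaces $X_0\subset\dots\subset X_n=X$, their strata, CS sets and perversities are as in \cite{CST}. In particular, the codimension of a stratum is formal, and perversities vanish on regular strata. We say that $(X,\cS)$ \emph{refines} $(X,\cT)$ if both have the same formal dimension and each $S\in\cS$ lies in some $T\in\cT$ with $\codim T\leq\codim S$.

\begin{definition}
A filtered space is \emph{locally trivial} if each $x\in X_k\sm X_{k-1}$ has an open neighborhood $N\cong\R^k\times F$, called a \emph{chart}, in which each $N\cap X_j$ has the form $\R^k\times F_j$, with $F_k$ a single point $\tv$.
\end{definition}

The strata of such a space are manifolds, and there are countably many. In a CS set, one may take $F=\rc L$, the open cone on a compact link. We allow $L=\emptyset$ at regular points.

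\begin{definition}
A \emph{weighted space} is a Polish space $X$ with a weight $w$ and a closed subset $\Sigma$. Open subsets of $X$, and products of $X$ with other spaces, receive the pull-backs of $w$ and $\Sigma$, denoted by the same letters.
\end{definition}

A perverse space $(X,\op)$ gives two weighted spaces of weight $w_{\op}$. The \emph{ordinary} one has $\Sigma=\emptyset$ and the \emph{tame} one has $\Sigma=X_{n-1}$. We treat both at once.

The symbol $\dim$ means covering dimension, with $\dim\emptyset=-\infty$. It is monotone, and $\dim(B\times[0,1])\leq\dim B+1$. We also use the following facts about separable metrizable spaces \cite{En,HW}.
\begin{enumerate}[(D1)]
\item A countable union of closed subsets of dimension $\leq d$ has dimension $\leq d$.
\item A space has dimension $\leq d$ if, and only if, it is a union of $d+1$ subspaces of dimension $\leq0$. Each subspace lies in a $G_\delta$ of the same dimension.
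\item Two disjoint closed sets can be separated by a closed set missing a given subspace of dimension $0$.
\item The set of points of $\R^{\N}$ with at most $d$ rational coordinates has dimension $\leq d$. (By (D1), the points with exactly $j$ rational coordinates form a set of dimension~$0$.)
\item Let $B$ be compact. If each map $B\to\R^{d+1}$ can be approximated by maps omitting $0$, then $\dim B\leq d$. Each map of $B$ to a Euclidean space can be approximated by maps factoring through finite polyhedra of dimension $\leq\dim B$.
\end{enumerate}

We write $H^*_c$ for \v Cech cohomology with compact supports, with integer coefficients unless specified \cite{Br}. It vanishes above the dimension. For a compact set $A$, the number $\dim_MA$ is the supremum of the $s$ such that $H^s_c(O;M)\neq0$ for some open $O\subset A$. It is at most $\dim A$. For a finite union of compact sets, it is the maximum of its values on the pieces.

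\section{Compact chains}

\begin{quote}
We define the complexes $\bC^w_*$ and $S^w_*$, and establish the basic properties of the first one.
\end{quote}

Let $X$ be a weighted space. Fix a set $I$ with the cardinality of the continuum. For $J\subset I$, we view $\R^J$ inside $\R^I$ by setting the other coordinates equal to $0$. A \emph{compactum over $X$} is a compact subset of $X\times\R^J$, for some countable $J\subset I$. The auxiliary coordinates only serve to replace maps by embeddings, and unused ones are always available.

An \emph{$i$-pair} is a pair $K'\subset K$ of compacta over $X$ with $\dim K\leq i$ and $\dim K'\leq i-1$. We set
$$\bC_i[K,K']=\Hom\big(H^i_c(K\sm(K'\cup\Sigma)),G\big).$$
An inclusion of $i$-pairs, $(K,K')\subset(K_1,K_1')$, gives maps
\begin{equation}\label{eq:onto}
H^i_c(K_1\sm(K_1'\cup\Sigma))\to H^i_c(K\sm(K_1'\cup\Sigma))\to H^i_c(K\sm(K'\cup\Sigma)).
\end{equation}
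The first is onto since $\dim K_1\leq i$, and the second since $\dim K_1'<i$. Thus $\bC_i[K,K']$ injects in $\bC_i[K_1,K_1']$. A \emph{compact $i$-chain} is an element of the union of these groups. The connecting map $H^{i-1}_c(K'\sm\Sigma)\to H^i_c(K\sm(K'\cup\Sigma))$ defines
$$\partial\colon\bC_i[K,K']\to\bC_{i-1}[K',\emptyset],\qquad\text{with }\partial^2=0.$$

A chain $\xi\in\bC_i[K,K']$ \emph{vanishes} on an open set $O$ if it is zero on the image of $H^i_c((O\cap K)\sm(K'\cup\Sigma))$. This does not depend on the pair, by the argument used for \eqref{eq:onto}. It is a local property: by Mayer--Vietoris, the top group $H_c^i$ of a union of open sets is generated by the images of those of its members. So $\xi$ has a compact \emph{support} $|\xi|\subset K$, and $|\partial\xi|\subset|\xi|$.

\begin{lemma}\label{lem:support}
Every compact $i$-chain $\xi$ belongs to $\bC_i[\,|\xi|,|\partial\xi|\,]$.
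\end{lemma}

\begin{proof}
Let $\xi\in\bC_i[K,K']$. The exact sequence of the closed subset $|\xi|$ shows that $\xi$ comes from the pair $(|\xi|,K'\cap|\xi|)$, so we may assume $K=|\xi|$. The result then follows from the exact sequence
$$H_c^{i-1}(K'\sm(|\partial\xi|\cup\Sigma))\to H^i_c(K\sm(K'\cup\Sigma))\to H^i_c(K\sm(|\partial\xi|\cup\Sigma))\to0,$$
since $\xi$ is zero on the image of the first map.
\end{proof}

\begin{definition}
A compactum $K$ over $X$ is \emph{$i$-allowable} if
$$\dim(K\cap\{w\geq m\})\leq i-m\qquad\text{for all }m\geq0.$$
We denote by $\bC^w_i(X)$ the group of compact $i$-chains $\xi$ such that $|\xi|$ is $i$-allowable and $|\partial\xi|$ is $(i-1)$-allowable. The homology of this complex is $\bH^w_*(X)$. For $w=w_{\op}$, we write $\bC^{\op}_*$ and $\bH^{\op}_*$.
\end{definition}

By Lemma~\ref{lem:support}, $\bC_i^w(X)$ is the union of the groups $\bC_i[K,K']$ with $K$ $i$-allowable and $K'$ $(i-1)$-allowable. By (D1), a compactum which is a countable union of $i$-allowable compacta is $i$-allowable.

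\begin{definition}\label{def:singular}
A singular simplex $\sigma\colon\Delta^i\to X$ is \emph{allowable} if the closure of $\sigma^{-1}\{w\geq m\}$ has dimension at most $i-m$, for all $m$. We regard a singular chain of the pair $(X,\Sigma)$ as a combination of simplices not contained in $\Sigma$. It is allowable if these simplices are. The allowable chains with allowable boundary form the complex $S^w_*(X)$.
\end{definition}

For $w=w_{\op}$, the complex $S^w_*$ contains the complex of King \cite{King,Fr1} and the filtered complex of \cite{CST}, ordinary or tame according to $\Sigma$. There is a chain map
\begin{equation}\label{eq:map}
S^w_*(U)\to\bC^w_*(U),
\end{equation}
natural in the open set $U\subset X$, which we now construct.

Let $\Delta(X)$ be the $\Delta$-complex with one cell for each singular simplex of $X$, and let $f\colon\Delta(X)\to X$ be the evaluation. Define a continuous injection $e\colon\Delta(X)\to\R^I$ cell by cell. On an $i$-cell with polar coordinates $(r,z)$, take $(r\,e(z),\,1-r,\,r(1-r)z)$, with $i+1$ new coordinates. Through $(f,e)$, each finite subcomplex $P$ becomes a compactum over $X$. If $\Sigma=\emptyset$, the groups $\bC_i[P^{(i)},P^{(i-1)}]$ form its cellular complex. In general, we restrict to the complement of $\Sigma$, which kills the simplices contained in $\Sigma$. A characteristic map is an embedding on each open face. By (D1), it raises the dimension of compact sets neither by image nor by preimage. So allowability is preserved, and we get \eqref{eq:map}.

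\begin{lemma}\label{lem:sigma}
Let $\Sigma\subset\Sigma'$ be closed, with $w\geq2$ on $\Sigma'\sm\Sigma$. Then $\Sigma$ and $\Sigma'$ define the same complexes $\bC^w_*$ and $S^w_*$.
\end{lemma}

\begin{proof}
An $i$-allowable compactum meets $\Sigma'\sm\Sigma$ in dimension $\leq i-2$, and removing this set does not change $H^i_c$. Let $\tau$ be an allowable $i$-simplex, or a codimension one face of such a simplex. If $\tau$ lies in $\Sigma'$, then $\tau^{-1}(\Sigma'\sm\Sigma)$ is open and of dimension $\leq i-2$, hence empty.
\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $\xi\in\bC^w_i(X)$ be a cycle with support $K$, and let $X'$ be a weighted space. Let $h_s\colon K\to X'\times\R^J$, with $J$ countable, be a homotopy such that each $h_s$ pulls back the weight and the set $\Sigma$ of $X'$ to those of $K$. If $h_0$ and $h_1$ are injective, the cycles $(h_0)_*\xi$ and $(h_1)_*\xi$ are homologous in $\bC^w_*(X')$.
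\end{lemma}

\begin{proof}
Choose an embedding $e$ of $K$ in countably many new coordinates. The map $(z,s)\mapsto(h_s(z),s(1-s)e(z),s)$ embeds $K\times[0,1]$ as an $(i+1)$-allowable compactum. The group $H^{i+1}_c((K\sm\Sigma)\times{]0,1[})$ is the cokernel of the diagonal of $H^i_c(K\sm\Sigma)$. Hence $(-\xi,\xi)$ defines a homology from $(h_0)_*\xi$ to $(h_1,0,1)_*\xi$. Now apply the same argument to the constant homotopy at $h_1$.
\end{proof}

Let $I'\subset I$ have the cardinality of the continuum, and let $\bC^w_*(X\,|\,I')$ be the subcomplex which uses only the coordinates in $I'$. Then
\begin{equation}\label{eq:coordinates}
\bC^w_*(X\,|\,I')\hookrightarrow\bC^w_*(X)\quad\text{is a quasi-isomorphism.}
\end{equation}
Indeed, a bijection $I\to I'$ gives an isomorphism in the other direction. Both composites induce the identity in homology, by Lemma~\ref{lem:homotopy} and linear homotopies. By renaming coordinates, we also identify $\bC^w_*(X\times\R^J)$ with $\bC^w_*(X)$, for countable $J$.

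If an open set misses $\Sigma$, evaluation on $1\in H^0_c$ is an augmentation of its complex, and $\widetilde H$ denotes reduced homology. Otherwise we set $\widetilde H=H$. A \emph{box} is a non-empty product of open intervals.

\begin{proposition}\label{prop:properties}
The functor $C=\bC^w_*$, with homology $H$, has the following properties.
\begin{enumerate}[\rm (P1)]
\item It commutes with directed unions of open sets, and $C(U)\cap C(V)=C(U\cap V)$. The inclusion $C(U)+C(V)\subset C(U\cup V)$ is a quasi-isomorphism.
\item For a box $B\subset\R^k$, the map $C(B\times U)\to C(\R^k\times U)$ is a quasi-isomorphism. Its target is naturally quasi-isomorphic to $C(U)$.
\item The chains of degree $i$ avoid $\{w>i\}$.
\item Let $N=\R^k\times\rc L$ be a conical chart along a stratum $T$ of a perverse CS set. Then $\widetilde H_i(N)=0$ for $i\geq w(T)-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
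Property (P3) and the first sentence of (P1) are clear. For (P2), choose a homeomorphism $\R^k\to B$ and argue as for \eqref{eq:coordinates}.

$\bullet$ \emph{Property {\rm (P1)}.} We show that $C(U)+C(V)=C(U\cup V)$. Let $\xi\in C_i(U\cup V)$, $K=|\xi|$ and $K'=|\partial\xi|$. Write each $K\cap\{w\geq m\}$ as a countable union of non-empty compact sets. By (D2), each of these has an $F_\sigma$ subset of dimension $0$ whose removal lowers its dimension. The union of all these subsets has dimension $\leq0$, by (D1). By (D3), there is a closed set $Q\subset K$ missing this union, and a decomposition $K\sm Q=O_U\sqcup O_V$ in open sets, with $K\sm V\subset O_U$ and $K\sm U\subset O_V$. The set $Q$ is $(i-1)$-allowable. The group $\bC_i[K,K'\cup Q]$ is the direct sum of two groups, carried by $O_U\cup Q$ and by $O_V\cup Q$. These compacta lie over $U$ and $V$ respectively.

$\bullet$ \emph{Property {\rm (P4)}.} Let $\xi$ be an $i$-cycle with support $K\neq\emptyset$. Use the scalar multiplication on $\R^k\times\rc L\times\R^J$ and one new coordinate. The points $((1-s)\cdot z,s)$, for $z\in K$ and $s\in[0,1]$, form a cone $\widehat K$ on $K$. Its apex has weight $w(T)\leq i+1$, so $\widehat K$ is $(i+1)$-allowable. If $T\subset\Sigma$, then $\widehat K\sm\Sigma=(K\sm\Sigma)\times[0,1[$ has trivial $H_c^*$. If not, $N$ misses $\Sigma$ and $\widehat K$ is contractible. In both cases, the exact sequence of $(\widehat K,K)$ shows that a reduced cycle $\xi$ is the boundary of an element of $\bC_{i+1}[\widehat K,K]$. The augmentation, when defined, is onto because $N$ contains regular points.
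\end{proof}

\section{Negligible sets}\label{sec:negligible}

\begin{quote}
We determine the negligible subsets of a stratum, and identify the homology of compact chains on CS sets. Except for Lemma~\ref{lem:negligible}(d), only (P1)--(P4) are used. So the results will also apply to singular chains.
\end{quote}

A functor $E$ from open sets to chain complexes is \emph{excisive} if $E(\emptyset)=0$, if it commutes with directed unions, and if the total complex of
$$E(U\cap V)\to E(U)\oplus E(V)\to E(U\cup V)$$
is always acyclic. By (P1), $C$ is excisive. So are cones of natural maps between excisive functors, and quotients by excisive subfunctors.

\begin{lemma}\label{lem:basis}
Let $E$ be excisive and $m\leq\infty$. Suppose that $H_iE(U)=0$ for $i<m$ and for $U$ in a basis which is stable under non-empty finite intersections. Then this holds for every open set.
\end{lemma}

\begin{proof}
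For finite unions of basic sets, use induction on their number and the exact sequence $H_iE(U)\oplus H_iE(V)\to H_iE(U\cup V)\to H_{i-1}E(U\cap V)$. Then pass to directed unions.
\end{proof}

\begin{lemma}\label{lem:kunneth}
For open sets $V'\subset V\subset\R^k$ and $U'\subset U\subset X$, we have
$$H_i\big((V,V')\times(U,U')\big)\cong\bigoplus_{a+b=i}H^{\rm sing}_a\big(V,V';H_b(U,U')\big).$$
\end{lemma}

\begin{proof}
The functor $E(V)=C(V\times U)/C(V\times U')$ is excisive. Let $\check E(V)$ be the total \v Cech complex, with terms $E(B_0\cap\dots\cap B_a)$, of the cover of $V$ by all the boxes it contains. The augmentation $\check E(V)\to E(V)$ is a quasi-isomorphism. To see this, intersect all the sets with a variable open set $O\subset V$. The augmented complex is contractible when $O$ lies in one box, and Lemma~\ref{lem:basis} applies.

By (P2), there is also a quasi-isomorphism $\check E(V)\to\mathcal N(V)\otimes E(\R^k)$, where $\mathcal N(V)$ is the free chain complex of the nerve of the cover. Both maps are natural in $V$, and $\mathcal N(V)$ computes singular homology. By (P1), the left-hand side of the statement is the homology of $E(V)/E(V')$, hence that of $(\mathcal N(V)/\mathcal N(V'))\otimes E(\R^k)$. Finally, a complex of abelian groups is isomorphic to its homology in the derived category.
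\end{proof}

Recall that a closed set $A$ is $m$-negligible if $H_i(U,U\sm A)=0$ for all open $U$ and all $i<m$. By Lemma~\ref{lem:basis}, it suffices to check this on a basis stable under intersections. In particular, \emph{negligibility is a local property}.

\begin{lemma}\label{lem:negligible}
Let $B\subset A$ be closed subsets of $X$.
\begin{enumerate}[\rm (a)]
\item If $A\subset\{w\geq m\}$, then $A$ is $m$-negligible.
\item If $A$ is $m$-negligible, so is $B$.
\item If $B$ is $m$-negligible in $X$, and $A\sm B$ is $m$-negligible in $X\sm B$, then $A$ is $m$-negligible.
\item For compact chains, if $A$ is $m$-negligible and $J$ is countable, then $A\times\{0\}\times\R^J$ is $(m+k)$-negligible in $X\times\R^k\times\R^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from (P3). Items (b) and (c) follow from the exact sequence of the triple $(U,U\sm B,U\sm A)$. For (d), consider the basic sets $U\times V\times V'$, where $V\subset\R^k$ is a box and $V'\subset\R^J$ is a box with almost all factors equal to $\R$. The factor $V'\cong\R^J$ can be absorbed in the auxiliary coordinates. If $0\notin V$ there is nothing to prove. Otherwise, apply Lemma~\ref{lem:kunneth} to $(V,V\sm\{0\})\times(U,U\sm A)$.
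\end{proof}

\begin{proposition}\label{prop:stratum}
Let $(X,\oq)$ be a locally trivial perverse space and $N=\R^k\times F$ a chart along a stratum $T$. Set $M_b=H_b(N,N\sm T)$, for the weight $w_{\oq}$. A compact set $A\subset T\cap N$ is $m$-negligible if, and only if,
$$\dim_{M_b}A\leq k+b-m\qquad\text{for all }b.$$
This holds in particular if $\dim A\leq k+w_{\oq}(T)-m$.
\end{proposition}

\begin{proof}
It suffices to test the open sets $V\times U$, with $V\subset\R^k$ and $\tv\in U\subset F$. The corresponding pair is $(V,V\sm A)\times(U,U\sm\{\tv\})$. By (P1) and (P2), we have $H_b(U,U\sm\{\tv\})\cong M_b$. By Lemma~\ref{lem:kunneth} and Alexander duality, the homology of this pair in degree $i$ is
$$\bigoplus_bH_c^{k+b-i}(V\cap A;M_b).$$
This gives the equivalence. The last assertion holds since $M_b=0$ for $b<w_{\oq}(T)$, by (P3).
\end{proof}

The next lemma is the induction principle of King \cite{King}, see also \cite[Section~5.1]{Fr1}.

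\begin{lemma}\label{lem:king}
Let $\Phi$ be a natural map between excisive functors on a CS set. Suppose that, for each conical chart $N$ along a stratum $T$, the map $\Phi$ is a quasi-isomorphism on $N$ as soon as it is one on $N\sm T$. Then it is one on every open set.
\end{lemma}

\begin{proof}
Suppose the result known for the open subsets of $X\sm X_k$, which is trivial for $k=n$. In a chart $N=\R^k\times\rc L$, consider the products of a box with a subcone, together with the open subsets of $N\sm T$. They form a basis stable under intersections. Lemma~\ref{lem:basis}, applied to the cone of $\Phi$, gives the result for the open subsets of $N$, and then for those of $X\sm X_{k-1}$.
\end{proof}

\begin{proposition}\label{prop:comparison}
On a perverse CS set, the map \eqref{eq:map} identifies the ordinary and the tame intersection homology of \cite{CST} with the corresponding groups $\bH^{\op}_*$.
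\end{proposition}

\begin{proof}
The filtered complexes satisfy (P1)--(P4), by \cite[Corollary~3.14, Propositions~4.1 and~5.2]{CST}. We apply Lemma~\ref{lem:king}. For $i\leq w(T)-2$, both theories have $H_i(N)=H_i(N\sm T)$, by (P3). For $i\geq w(T)-1$, both reduced groups vanish, and the map respects the augmentations.
\end{proof}

\section{Topological invariance. Theorems \ref{thm:refinement}, \ref{thm:criterion} and \ref{thm:CS}}

\begin{quote}
We first show that a convergent sequence of homologies can be summed. We then prove the general criterion, and deduce the other two theorems from it.
\end{quote}

Fix a partition $I=\bigsqcup_{k\geq0}I_k$ into sets with the cardinality of the continuum.

\begin{lemma}\label{lem:limit}
Let $W_0\supset W_1\supset\cdots$ be open subsets of a weighted space $Y$. Let $K\subset\bigcap_kW_k$ be a compact set, each neighborhood of which contains some $W_k$. Suppose that $K$ is $(i+1)$-allowable and that $\dim K\leq i$. Consider chains
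\begin{equation}\label{eq:sequence}
\xi_k\in\bC^w_i(W_k\,|\,I_k),\qquad\beta_k\in\bC^w_{i+1}(W_k\,|\,I_k\cup I_{k+1}),\qquad\xi_{k+1}=\xi_k+\partial\beta_k.
\end{equation}
Then there is a compact chain $\beta$ over $W_0$, with $(i+1)$-allowable support, such that $|\xi_0+\partial\beta|\subset K$.
\end{lemma}

\begin{proof}
Altogether, countably many auxiliary coordinates are used, and each of them vanishes on $|\xi_k|\cup|\beta_k|$ for large $k$. Hence every neighborhood of $K=K\times\{0\}$ contains almost all these supports. It follows that
$$\widehat K'=K\cup\bigcup_k|\xi_k|\qquad\text{and}\qquad\widehat K=\widehat K'\cup\bigcup_k|\beta_k|$$
are compact, and that the family of supports is locally finite outside $K$. By (D1), $\widehat K$ is $(i+1)$-allowable and $\dim\widehat K'\leq i$.

All the $\beta_k$ belong to $\bC_{i+1}[\widehat K,\widehat K']$. A class in $H^{i+1}_c(\widehat K\sm(\widehat K'\cup\Sigma))$ comes from a relatively compact open subset, so almost all the $\beta_k$ are zero on it. Therefore $\beta=\sum_k\beta_k$ is a well defined element of $\bC_{i+1}[\widehat K,\widehat K']$.

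A point outside $K$ has a neighborhood on which $\xi_k$ and $\beta_k$ vanish for all $k\geq r$, for some $r$. There, $\xi_0+\partial\beta$ agrees with $\xi_0+\sum_{k<r}\partial\beta_k=\xi_r$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (i) holds, the two weights have the same relative groups, and (ii) follows from Lemma~\ref{lem:negligible}(a). Clearly (ii) implies (iii).

Assume (iii), and let $\mathcal A_m$ be a countable family of closed $m$-negligible sets with union $\{w'\geq m\}$. The hypothesis passes to open subsets, so we may take $U=X$. Let $\xi\in\bC^w_i(X)$ be such that $\eta=\partial\xi$ belongs to $\bC^{w'}_{i-1}(X)$. We must find $\beta\in\bC^w_{i+1}(X)$ with $\xi+\partial\beta\in\bC^{w'}_i(X)$. By Lemma~\ref{lem:negligible}(d), we may replace $X$ by some $X\times\R^J$ and assume $|\xi|\subset X$. We then work in $Y=X\times\R^\Omega$, where $\Omega=\N\times\N$ is a set of new coordinates. The remaining coordinates are renamed $I$.

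\smallskip
$\bullet$ \emph{First step: a countable family of $(i+1)$-negligible sets.}
Choose continuous functions $\varphi_a\colon X\to\R$, $a\in\N$, which separate points. Define $\theta\colon Y\to\R^\Omega$ by
$$\theta_{a,b}(x,t)=\varphi_a(x)+2^{-b}\arctan t_{a,b}.$$
This map is continuous. It is injective, since $\varphi_a(x)=\lim_b\theta_{a,b}(x,t)$. Take $m\geq0$, a set $A\in\mathcal A_m$, a subset $D\subset\Omega$ with $\max(0,i+1-m)$ elements, and $r\in\Q^D$. Set
$$Z(A,D,r)=\{(x,t)\in Y\mid x\in A,\ \theta_d(x,t)=r_d\text{ for all }d\in D\}.$$
This closed set lies over the open set $X'\subset X$ on which the equations $\theta_d=r_d$ can be solved. Over $X'$, they are equivalent to $t_D=g(x)$, for a continuous map $g\colon X'\to\R^D$. Translation by $-g(x)$ is a homeomorphism of $X'\times\R^\Omega$ which preserves $w$ and $\Sigma$. It sends $Z(A,D,r)$ to $(A\cap X')\times\{0\}\times\R^{\Omega\sm D}$. By Lemma~\ref{lem:negligible}(d) and locality, $Z(A,D,r)$ is $(i+1)$-negligible in $Y$.

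There are countably many such sets, and each $Z(A,D,r)\sm|\eta|$ is a countable union of closed sets. Enumerate all these closed sets as $Z_0,Z_1,\dots$. They miss $|\eta|$, and they are $(i+1)$-negligible by Lemma~\ref{lem:negligible}(b).

\smallskip
$\bullet$ \emph{Second step: a compact set $K\subset Y$ which misses all the $Z_k$ is $i$-allowable for $w'$.}
The set $K\cap\{w'\geq m\}$ is a countable union of compact sets $B$, each lying over some $A\in\mathcal A_m$, and each contained in $|\eta|$ or disjoint from it. In the first case $\dim B\leq i-1-m$, by the hypothesis on $\eta$. In the second case, $B$ misses all the sets $Z(A,D,r)$. If $m>i$, the choice $D=\emptyset$ shows that $B$ is empty. If $m\leq i$, then $\theta$ embeds $B$ in the set of points with at most $i-m$ rational coordinates. So $\dim B\leq i-m$ by (D4), and we conclude by (D1).

\smallskip
$\bullet$ \emph{Third step: pushing $\xi$ off all the $Z_k$.}
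Fix a complete metric on $Y$. We construct a sequence \eqref{eq:sequence}, starting from $W_0=Y$ and $\xi_0=\xi$. Suppose $W_k$ and $\xi_k$ constructed. By \eqref{eq:coordinates}, the quotient complex
$$\bC^w_*(W_k\,|\,I_k\cup I_{k+1})\,/\,\bC^w_*(W_k\sm Z_k\,|\,I_{k+1})$$
computes $\bH^w_*(W_k,W_k\sm Z_k)$, which is zero in degree $i$. The chain $\xi_k$ is a cycle of this quotient, since $\partial\xi_k=\eta$ misses $Z_k$ and uses no auxiliary coordinate. This provides $\beta_k$, and $\xi_{k+1}$ lying over $W_k\sm Z_k$. Cover the projection of $|\xi_{k+1}|$ to $Y$ by finitely many open balls of radius $\leq2^{-k}$, with closures in $W_k\sm Z_k$. Let $W_{k+1}$ be their union.

Set $K=\bigcap_kW_k=\bigcap_k\overline{W_k}$. Any sequence of points $y_k\in W_k$ has a Cauchy subsequence, whose limit lies in $K$. So $K$ is compact, and each of its neighborhoods contains some $W_k$. By the second step, $K$ is $i$-allowable for $w'$, hence for $w$. Lemma~\ref{lem:limit} gives a chain $\beta$ with $|\xi+\partial\beta|\subset K$. The boundary of $\xi+\partial\beta$ is $\eta$, so $\xi+\partial\beta\in\bC^{w'}_i$. Finally, $|\partial\beta|\subset K\cup|\xi|$ is $i$-allowable for $w$, so $\beta\in\bC^w_{i+1}$.
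\end{proof}

\begin{corollary}\label{cor:numerical}
Let $(X,\oq)$ be a locally trivial perverse space, and let $w\geq w_{\oq}$ be a weight such that
\begin{equation}\label{eq:star}
\dim(T\cap\{w\geq m\})\leq\dim T+w_{\oq}(T)-m
\end{equation}
for every stratum $T$ and every $m$. Then $\bH^w_*(U)\to\bH^{\oq}_*(U)$ is an isomorphism for every open set $U$.
\end{corollary}

\begin{proof}
The set $\{w\geq m\}$ is a countable union of compact sets, each lying in one stratum and in one chart along it. They are $m$-negligible by Proposition~\ref{prop:stratum}, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
The second inequality of \eqref{eq:K} gives $w_{\op}\geq w_{\oq}$. We check \eqref{eq:star} for $w=w_{\op}$. It is trivial for $m=0$. If $m\geq1$, a stratum $S\subset T$ of weight $\geq m$ satisfies $\codim S\geq m+\op(S)\geq m+\oq(T)$. So $T\cap\{w_{\op}\geq m\}$ lies in the skeleton of $\cS$ of index
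$$n-m-\oq(T)\leq\dim T+w_{\oq}(T)-m.$$
Corollary~\ref{cor:numerical} gives the ordinary case. In the tame case, we apply it with the singular set of $\cT$. By Lemma~\ref{lem:sigma}, this set and the singular set of $\cS$ define the same complex $\bC^{\op}_*$.
\end{proof}

\begin{remark}\label{rem:CST}
Let us recover \cite[Theorem~C]{CST}. Let $\op$ be a K-perversity on a CS set \cite[Definition~6.8]{CST}, let $\cT$ be the intrinsic stratification and $\oq=\nu_*\op$. A stratum $S\subset T$ lies in the closure of a source stratum of $T$ \cite[Proposition~6.5]{CST}. So condition (B) of that definition gives \eqref{eq:K} for singular $T$, and (A) gives it for regular $T$. Condition (D) is our hypothesis in the tame case. Theorem~\ref{thm:refinement} and Proposition~\ref{prop:comparison} now give both isomorphisms for second countable CS sets. Any CS set is the directed union of its second countable open subsets (use \cite[Proposition~1.11]{CST}), so the general case follows.
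\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Let $N$ be a conical chart along $T$. The groups $\Lambda_b(T)$ do not depend on the chart \cite[Chapters~5 and~6]{Fr1}. By Proposition~\ref{prop:comparison}, (P3) and (P4), we have
\begin{equation}\label{eq:cone}
\big(\widetilde\bH^{\oq}_b(N),\ \bH^{\oq}_{b+1}(N,N\sm T)\big)\cong
\begin{cases}(\Lambda_b(T),\,0)&\text{if }b+2\leq w_{\oq}(T),\\ (0,\,\Lambda_b(T))&\text{if }b+2>w_{\oq}(T).\end{cases}
\end{equation}
By Proposition~\ref{prop:stratum}, condition (b) therefore says that the compact subsets of the sets $T\cap N\cap\{w\geq m\}$ are $m$-negligible for $w_{\oq}$.

\smallskip
$\bullet$ \emph{The conditions are sufficient.} Define a weight which is constant on the strata by $w_0(T)=\min(w_{\oq}(T),\min_Tw)$. It is the weight of a perversity. We apply Lemma~\ref{lem:king} to the inclusion $\bC^{\oq}_*\subset\bC^{w_0}_*$. In degrees $b\leq w_0(T)-2$, both theories have the same homology on $N$ as on $N\sm T$. In degrees $b\geq w_0(T)-1$, both reduced homologies of $N$ vanish. For $w_0$ this is (P4), and for $w_{\oq}$ it follows from (a) and \eqref{eq:cone}. Hence this inclusion is a quasi-isomorphism on all open sets, and $w_0$ and $w_{\oq}$ have the same negligible sets.

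By (b) and Lemma~\ref{lem:negligible}(a), the weights $w$ and $\max(w,w_{\oq})$ satisfy condition (iii) of Theorem~\ref{thm:criterion} with respect to $w_0$. So the complexes of $w$, $w_{\oq}$ and $\max(w,w_{\oq})$ are all included quasi-isomorphically in that of $w_0$. Thus $w$ is equivalent to $w_{\oq}$.

\smallskip
$\bullet$ \emph{The conditions are necessary.} Condition (b) follows from Theorem~\ref{thm:criterion}. Suppose that (a) fails. Then there are $x\in T$ and $b\geq0$ with $w(x)\leq b+1$ and $\widetilde\bH^{\oq}_b(N)\neq0$, for a conical chart $N$ at $x$. Choose a neighborhood basis $N=W_0\supset W_1\supset\cdots$ of $x$, made of products of a box with a subcone. The inclusions induce isomorphisms on $\bH^{\oq}_*$, hence on $\bH^w_*$.

By \eqref{eq:coordinates}, a non-zero class in $\widetilde\bH^w_b(N)$ is then represented by a sequence of cycles $\xi_k$ as in \eqref{eq:sequence}. The set $K=\{x\}$ is $(b+1)$-allowable for $w$. By Lemma~\ref{lem:limit}, there is a chain $\beta$ with allowable support such that $\xi_0+\partial\beta\in\bC_b[\{x\},\emptyset]$. This group is zero unless $b=0$ and $x\notin\Sigma$. In that case the augmentation is injective on it, and is zero on $\xi_0+\partial\beta$. So $\xi_0=-\partial\beta$, with $\beta\in\bC^w_{b+1}(N)$, a contradiction.
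\end{proof}

\begin{example}
On an $n$-manifold with the trivial filtration, a weight $w$ is equivalent to $0$ if, and only if, $\dim_GA\leq n-m$ for all compact sets $A\subset\{w\geq m\}$. This depends on $G$. Let $A\subset\R^5$ be a Pontryagin surface, with $\dim_{\Q}A=1$ and $\dim_{\Z/2}A=2$. Declare it to be of formal dimension $1$, with the null perversity. We then get the ordinary homology of all open sets for $G=\Q$, but not for $G=\Z/2$.
\end{example}

\section{Singular chains. Theorem \ref{thm:singular}}

\begin{quote}
We prove a general position theorem for maps, relative to wild subsets of the strata. It gives both the Mayer--Vietoris property of $S^w_*$ and Theorem~\ref{thm:singular}. We end with two counterexamples.
\end{quote}

A disk cannot always be pushed off a wild Cantor set in $\R^3$. The next lemma shows that the expected dimension is nevertheless reached whenever it is non-negative.

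\begin{lemma}\label{lem:generic}
Let $A\subset\R^k$ be compact, and let $B$ be a compact metric space of finite dimension. Set $d=\max(0,\dim A+\dim B-k)$. The maps $g\colon B\to\R^k$ with $\dim g^{-1}(A)\leq d$ are dense.
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$ and $c=k-\dim A\geq1$. Note that $\dim B\leq c+d$. Set $Z=A\times\{0\}\subset\R^k\times\R^{d+1}$. The complement of $Z$ in a box $V\times V'$ is contractible if $0\notin V'$. Otherwise it has the homotopy type of the join $(V\sm A)*S^d$. By Alexander duality, $V\sm A$ is non-empty and has no reduced integral homology below degree $c-1$. So the join has none below degree $c+d$, and it is simply connected if $c+d\geq2$. Thus it is $(c+d-1)$-connected.

A map from a finite polyhedron of dimension $\leq c+d$ can therefore be approximated by maps missing $Z$: take a fine triangulation and proceed over the skeleta, inside small boxes. By (D5), the same holds for maps from $B$.

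Let $(\psi_l)$ be a dense sequence of maps $B\to\R^{d+1}$. For $l,r\geq1$, consider the maps $g$ such that $(g,\psi)$ misses $Z$ for some $\psi$ within $1/r$ of $\psi_l$. They form an open dense set. Let $g$ belong to all these sets. Any map $g^{-1}(A)\to\R^{d+1}$ extends to $B$, so it can be approximated by maps omitting $0$. We conclude by (D5) and Baire's theorem.
\end{proof}

\begin{proposition}\label{prop:GP}
Let $X$ be locally trivial, $f\colon P\to X$ a map from a compact metric space, and $P_0\subset P$ a closed set. For $j\in\N$, let $T_j$ be a stratum, and let $A_j\subset T_j$ and $D_j\subset f^{-1}(T_j)\sm P_0$ be $\sigma$-compact. There is an arbitrarily small homotopy $(f_s)$ of $f$, stationary on $P_0$ and keeping the image of each point in its stratum, such that, for all $j$,
$$\dim(D_j\cap f_1^{-1}(A_j))\leq\max(0,\ \dim D_j+\dim A_j-\dim T_j).$$
\end{proposition}

\begin{proof}
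By (D1), we may assume that $D_j$ and $A_j$ are compact, and that $A_j$ lies in a chart along $T_j$. Let $\mathcal H$ be the space of homotopies of $f$ which are stationary on $P_0$ and preserve the strata. Sending $f^{-1}(X_l)\times[0,1]$ into $X_l$ is a closed condition. Sending its $\sigma$-compact complement into $X\sm X_l$ is a $G_\delta$ condition. So $\mathcal H$ is completely metrizable. The $j$-th inequality defines a $G_\delta$ in $\mathcal H$. Indeed, the existence of a finite open cover of $D_j\cap h_1^{-1}(A_j)$ in $P$, with given bounds on its order and mesh, is an open condition on $h$. By Baire's theorem, it suffices to show that this $G_\delta$ is dense.

Let $N=\R^k\times F$ be the chart containing $A_j$. Choose $\lambda\colon X\to[0,1]$ with closed support in $N$, equal to $1$ near $A_j$. Define $\mu\colon X\times\R^k\to X$ by
$$\mu(x,a)=(y+\lambda(x)a,\,y')\quad\text{if }x=(y,y')\in N,\qquad\mu(x,a)=x\quad\text{otherwise.}$$
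It is continuous and preserves the strata. Let $h\in\mathcal H$ and $B=\{z\in D_j\mid\lambda(h_1(z))=1\}$. Then $h_1$ maps $B$ to $\R^k\times\{\tv\}$. Lemma~\ref{lem:generic} gives a small map $a\colon B\to\R^k$ such that $(h_1+a)^{-1}(A_j)$ has the required dimension. Extend $a$ to a small map on $P$ which vanishes on $P_0$, and set $h'_s(z)=\mu(h_s(z),s\,a(z))$. Then $h'\in\mathcal H$ is close to $h$. For $a$ small enough, $h_1'$ sends no point of $D_j\sm B$ to $A_j$. So $h'$ satisfies the $j$-th inequality.
\end{proof}

\begin{proposition}\label{prop:singularproperties}
The complexes $S^w_*$ satisfy {\rm (P1)--(P4)}. On a perverse CS set, they compute the usual ordinary or tame intersection homology.
\end{proposition}

\begin{proof}
Property (P3) is clear. Properties (P2) and (P4) follow from the usual prism and cone operators, with the dimension counts of Lemma~\ref{lem:homotopy} and Proposition~\ref{prop:properties}. Given (P1), the last assertion is proved as Proposition~\ref{prop:comparison}. It remains to treat the quasi-isomorphism of (P1).

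Let $\xi\in S^w_i(U\cup V)$ with $\partial\xi=\eta_U+\eta_V$, where $\eta_U\in S^w_{i-1}(U)$ and $\eta_V\in S^w_{i-1}(V)$. We must show that $\xi$ belongs to $S^w_i(U)+S^w_i(V)$, up to a boundary in $S^w_*(U\cup V)$. Let $P\subset\Delta(X)$ be the finite complex generated by the simplices of these three chains, with its evaluation $f\colon P\to U\cup V$. Filtered by its skeleta, $P$ is locally trivial. For a simplex $\tau$ of $P$, let $B(\tau,m)\subset P$ be the image of the closure of $\tau^{-1}\{w\geq m\}$.

\smallskip
$\bullet$ \emph{First step: cutting $P$.} The union of the sets $B(\tau,i)$, over the simplices $\tau$ of $\xi$, is compact of dimension $\leq0$. So it is covered by two disjoint compact sets $E_U\supset P\sm f^{-1}(V)$ and $E_V\supset P\sm f^{-1}(U)$. We may assume both non-empty, since otherwise $\xi$ lies in $U$ or in $V$.

Give a vertex of the barycentric subdivision $\mathrm{sd}^rP$ the color $U$ if it is closer to $E_U$ than to $E_V$, and the color $V$ otherwise. A top-dimensional simplex of $\mathrm{sd}^{r+1}\tau$ is a flag of simplices of $\mathrm{sd}^r\tau$ which begins with a vertex. We give it the color of that vertex. Let $Q\subset P$ be the union of the simplices of $\mathrm{sd}^{r+1}P$ whose flag begins with a two-colored simplex. Then $\dim(Q\cap e)<\dim e$ for each open cell $e$ of $P$. For large $r$, the simplices of color $U$ miss $E_V$, those of color $V$ miss $E_U$, and $Q$ misses both.

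\smallskip
$\bullet$ \emph{Second step: general position.} Apply Proposition~\ref{prop:GP} to the projection $P\times[0,1]\to P$, with $P_0=P\times\{0\}$. For the $A_j$ take the sets $B(\tau,m)\cap e$. For the $D_j$ take $e\times{]0,1]}$, $e\times\{1\}$ and $(Q\cap e)\times\{1\}$. We get a homotopy $g\colon P\times[0,1]\to P$ of the identity which preserves the cells. For each non-empty $B=B(\tau,m)$, it satisfies
\begin{gather*}
\dim g^{-1}(B)\leq\dim B+1,\qquad\dim g_1^{-1}(B)\leq\dim B,\\
\dim(Q\cap g_1^{-1}(B))\leq\max(0,\dim B-1).
\end{gather*}
We take it so small that the disjointness properties of the first step persist after applying $g_1$.

\smallskip
$\bullet$ \emph{Third step: the decomposition.} Triangulate the prisms $\Delta\times[0,1]$ by inductive coning from their centers, with $\Delta$ at the bottom and $\mathrm{sd}^{r+1}\Delta$ at the top. Let $\Pi\tau$ and $R\tau$ be the images under $f\circ g$ of the prism over $\tau$ and of its top. Then $\partial\Pi+\Pi\partial=R-\mathrm{id}$. Both chains lie in the image of $\tau$, so these operators respect $U$, $V$ and $\Sigma$. By the first two inequalities, all their simplices are allowable if $\tau$ is. Hence $\Pi\xi\in S^w_*(U\cup V)$, $\Pi\eta_U\in S^w_*(U)$ and $\Pi\eta_V\in S^w_*(V)$, and we have
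$$\xi+\partial\Pi\xi=R\xi-\Pi\eta_U-\Pi\eta_V.$$
Split $R\xi=\xi_U+\xi_V$ according to the colors. These chains lie in $U$ and $V$ respectively. The boundary of $\xi_U$ consists of the part of color $U$ of $R\partial\xi$, and of $(i-1)$-simplices coming from $Q$ inside the simplices $\tau$ of $\xi$. The latter are allowable. For $m<i$ this is the third inequality, and for $m\geq i$ the set $g_1(Q)$ misses $B(\tau,m)$. So $\xi_U\in S^w_i(U)$, and likewise $\xi_V\in S^w_i(V)$.
\end{proof}

\begin{proposition}\label{prop:singularnumerical}
Under the hypotheses of Corollary~\ref{cor:numerical}, suppose that $w=\max(w_{\oq},u)$, with $u$ upper semicontinuous. Then $S^w_*(X)\subset S^{\oq}_*(X)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:singularproperties}, Section~\ref{sec:negligible} applies to $S^{\oq}_*$. The sets $A_m=\{u\geq m\}$ are closed. By \eqref{eq:star}, Proposition~\ref{prop:stratum} and locality, $A_m\cap(X_k\sm X_{k-1})$ is $m$-negligible in $X\sm X_{k-1}$. By Lemma~\ref{lem:negligible}(c) and induction on $k$, the set $A_m$ is $m$-negligible in $X$.

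Let $\xi\in S^{\oq}_i(X)$ with $\partial\xi\in S^w_{i-1}(X)$. The chain $\partial\xi$ misses $A_{i+1}$. After adding a boundary to $\xi$, we may therefore assume that $\xi$ misses $A_{i+1}$. Let $P$ and $P_0$ be the subcomplexes of $\Delta(X)$ generated by the simplices of $\xi$ and of $\partial\xi$. The evaluation $f\colon P\to X\sm A_{i+1}$ satisfies $\dim f^{-1}(T)\leq i-w_{\oq}(T)$ for each stratum $T$.

Apply Proposition~\ref{prop:GP} to the sets $A_m\cap T$ and $f^{-1}(T)\sm P_0$, with a homotopy small enough to avoid $A_{i+1}$. By \eqref{eq:star}, we get
$$\dim\big(f_1^{-1}(A_m\cap T)\sm P_0\big)\leq\max(0,i-m).$$
On $P_0$ we have $f_1=f$, and $\partial\xi$ is allowable for $w$. By (D1), the compact set $f_1^{-1}(A_m)$ has dimension $\leq i-m$ for $m\leq i$. It is empty for $m>i$. The preimages of the strata have not changed. So the chain $\xi_1$, obtained from $\xi$ by replacing $f$ with $f_1$, is allowable for $w$.

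The usual prism operator $\Pi$ of the homotopy gives $\xi+\partial\Pi\xi=\xi_1-\Pi\partial\xi$. The chain $\Pi\xi$ is allowable for $w_{\oq}$, since the homotopy preserves the strata. The chain $\Pi\partial\xi$ is allowable for $w$, since the homotopy is stationary on $P_0$. Thus $\Pi\xi\in S^{\oq}_{i+1}(X)$ and $\xi+\partial\Pi\xi\in S^w_i(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Repeat the proof of Theorem~\ref{thm:refinement}, with Proposition~\ref{prop:singularnumerical} in place of Corollary~\ref{cor:numerical}. For a Goresky--MacPherson perversity, the function $k-\op(k)$ is non-decreasing. So the sets $\{w_{\op}\geq m\}$ are skeleta, and we may take $u=w_{\op}$.
\end{proof}

\begin{corollary}\label{cor:invariance}
Let $\op$ be a Goresky--MacPherson perversity. Two locally trivial filtrations of the same space have canonically isomorphic ordinary $\op$-intersection homologies, for compact chains as well as for the singular chains $S^{\op}_*$.
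\end{corollary}

\begin{proof}
By (D1), both filtrations have formal dimension $n=\dim X$, and their $j$-skeleta have dimension $\leq j$. Let $w$ be the maximum of the two weights. It is upper semicontinuous. We check \eqref{eq:star} for a stratum $T$, of codimension $l$, of either filtration. Set $c(k)=k-\op(k)$, so that $0\leq c(k+1)-c(k)\leq1$. We may assume $m>c(l)$. Then $T\cap\{w\geq m\}$ is empty, or lies in a skeleton of the other filtration whose codimension $k>l$ satisfies $c(k)\geq m$. Since $c(k)\leq c(l)+k-l$, we get $n-k\leq\dim T+c(l)-m$.

By Corollary~\ref{cor:numerical} and Proposition~\ref{prop:singularnumerical}, the chains allowable for both filtrations compute the homology of each.
\end{proof}

This proof uses no intrinsic stratification. We finish by showing why the chains had to be chosen as they were.

\begin{example}\label{ex:circles}
\emph{Theorem~\ref{thm:refinement} fails for King's chains and for filtered chains.} Let $(C_k)$ be a sequence of disjoint round circles in $S^3\sm\{x\}$ converging to $x$. Set $X_0=\{x\}$ and $X_1=X_2=\{x\}\cup\bigcup_kC_k$. This filtration is locally trivial, has smooth strata, and refines the trivial one. Take the null perversity and $G=\Q$.

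A $3$-cycle allowable in King's sense is given by a cycle $z$ of a finite complex $P$, and a map $f\colon P\to S^3$ such that $f^{-1}(X_1)$ lies in the graph $P^{(1)}$. Suppose that $f_*z=d\,[S^3]$ with $d\neq0$. The composite
$$H^1(C_k)\to\check H^1(f^{-1}C_k)\xrightarrow{\ \cap z\ }H_2(P,P\sm f^{-1}C_k)\to H_2(S^3,S^3\sm C_k)$$
is $d$ times the Alexander isomorphism. So $\check H^1(f^{-1}C_k)\neq0$ for all $k$. But $P^{(1)}$ has dimension $1$, so the finite-dimensional space $H^1(P^{(1)})$ maps onto $\bigoplus_{k\leq r}\check H^1(f^{-1}C_k)$ for every $r$. This is impossible. Hence the map from King's intersection homology to $H_3(S^3)$ is zero. The same follows for the subcomplex of filtered chains.
\end{example}

\begin{example}\label{ex:necklaces}
\emph{The semicontinuity hypothesis of Theorem~\ref{thm:singular} cannot be dropped.} Take disjoint closed round balls in $S^3\sm\{x\}$ converging to $x$, and an Antoine necklace $A_k$ inside the $k$-th one. Set $A=\bigcup_kA_k$ and $X_0=X_1=X_2=A\cup\{x\}$. Let $\op$ be $0$ at the points of $A$ and $3$ at $x$. The weight is $3$ on $A$ and $0$ elsewhere. Theorem~\ref{thm:refinement} gives $\bH_1^{\op}=H_1(S^3)=0$.

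Consider any notion of dimension for subsets of a simplex, bounded by the dimension of the simplex and negative only for the empty set. The allowable singular chains of degree $\leq2$ are then exactly those of $S^3\sm A$. We show that $H_1(S^3\sm A;\Z)\neq0$.

Choose loops $\gamma_k$ at $x$, with diameters tending to $0$, such that $\gamma_k$ misses the other balls and represents an element $g_k\neq1$ of $\Gamma_k=\pi_1(S^3\sm A_k)$. The infinite product $\gamma=\gamma_1\gamma_2\cdots$ represents $g_1\cdots g_r$ in
$$\pi_1\big(S^3\sm(A_1\cup\dots\cup A_r)\big)=\Gamma_1*\dots*\Gamma_r.$$
If $\gamma$ were null-homologous, it would bound a singular compact surface, independent of $r$. Map this surface to the union of the spaces $K(\Gamma_k,1)$, $k\leq r$, joined to a base point by arcs, so that its boundary reads $g_1\cdots g_r$. By transversality, the preimage of the midpoint of the $k$-th arc contains an arc joining the two boundary points which surround $g_k$. Closing these arcs along the boundary, we get $r$ disjoint simple closed curves representing $g_1,\dots,g_r$. They are essential and pairwise non-isotopic, which is impossible for large $r$. This phenomenon goes back to Griffiths \cite{Gr}.
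\end{example}

\end{document}
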